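\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\tW}{\tilde W}
\newcommand{\CI}{\mathcal I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\fka}{\mathfrak a}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}{\rightharpoonup}
\newcommand{\steps}{\rightsquigarrow}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Newton decomposition by curve shortening]
{Newton decomposition of the cocenter\\ by curve shortening}
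\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of He's theorem that the twisted cocenter of a reductive
$p$-adic group, at each congruence level of an Iwahori subgroup, has a Newton
decomposition and Iwahori--Matsumoto type generators. We assume only basic
Bruhat--Tits theory. In particular, we use no prior result on minimal length
elements or straight conjugacy classes. What we need about the Iwahori--Weyl
group is obtained by repeatedly moving a point of the apartment towards its image.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Characters and orbital integrals of a reductive $p$-adic group $G$ are linear
forms on the cocenter $\bar H$ of its Hecke algebra. A partition of $G$ into open
sets stable under conjugation splits $\bar H$ into a direct sum. It is far less
clear that it splits the image of the functions of a fixed level, because cutting
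a function along the partition changes its level.

He \cite{He} proved that this does happen for the Newton strata $G(\nu)$ and the
congruence subgroups $\CI_n$ of an Iwahori subgroup $\CI$. Here $G(\nu)$ is the set
of conjugates of $X_\nu=\bigcup_w\CI\dot w\CI$, where $w$ ranges over the elements
of the Iwahori--Weyl group $\tW$ that have invariant $\nu$ and are shortest in
their conjugacy classes.

\begin{theoremA}[He; see Theorem \ref{main}]\label{A}
Let $\bar H(G,\CI_n)$ be the image in $\bar H$ of the $\CI_n$-biinvariant
functions, and $\bar H(G,\CI_n;\nu)$ the image of those supported in $G(\nu)$. Then

(1) $\bar H(G,\CI_n)=\bigoplus_\nu\bar H(G,\CI_n;\nu)$.

(2) The characteristic functions of the double cosets $\CI_ng\CI_n\subset X_\nu$
span $\bar H(G,\CI_n;\nu)$.
\end{theoremA}

This is \cite[Theorems C and 4.1]{He}. We prove it in the generality of that
paper. The local field and the group are arbitrary, the coefficients lie in any
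commutative $\BZ[\frac1p]$-algebra, and conjugation may be twisted by an
automorphism $\theta$ and a character $\omega$. The decompositions of $G$ and of
$\bar H$ are proved along the way.

\subsection{}
The only earlier proof that we know is the original one, which is also the one
quoted in the recent paper \cite{He26}. It has three substantial inputs.

The first is the theorem of He and Nie \cite{HN14} that cyclic shifts bring any
element of $\tW$ to minimal length. Its proof uses a gradient flow in general
position, partial conjugation, and the corresponding theorem for twisted finite
Coxeter groups. The latter originates with Geck and Pfeiffer \cite{GP}, and its
uniform proof \cite{HN12} needs another flow argument and an induction over
parabolic subgroups. The approach of Marquis \cite{Ma1} also relies on the finite
case. The second input is the description of minimal length elements by straight
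elements and standard triples, which serves to separate the strata. The third is
a multiplication formula for $\CI_n$-double cosets, obtained by passing to the
maximal unramified extension and counting points.

\subsection{}
We assume none of these results. Let $\sigma=w\theta$ act on the apartment. Moving
a point $x$ along the segment $[x,\sigma x]$ performs a cyclic shift. We move
alternately one third and two thirds of the way. Up to a power of $\sigma$, this
iterates a linear operator with positive eigenvalues, so a generic point ends up
in a fixed alcove $D$. A direct count shows that the number of walls between $D$
and $\sigma D$ does not depend on the starting point. It is therefore the minimal
length in the class. This argument needs no induction on the group and no
separate treatment of finite Weyl groups.

The closure of $D$ also contains a piece of an axis of $\sigma$. This shows that
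the Newton point is constant on the corresponding Iwahori double coset, and
replaces the second input. The same segment $[x,\sigma x]$ selects an Iwahori
decomposition of $\CI_n$, which replaces the third.

\subsection{}
Several ideas are borrowed. The plan of reducing to minimal length by cyclic
shifts, and of separating the strata by high powers, is that of \cite{He}. Our
linear operator is an Euler step for the flow of He and Nie. The alcove $D$ is an
affine analogue of their chambers in good position \cite[\S5.2]{HN12}, and we count
walls as in \cite[\S2]{HN12}. For finite Coxeter groups the resulting length
formula is in Malten \cite[Proposition B]{Mal}, who credits the elliptic case to
Yun. Sliding along a path from a chamber to its image is a familiar way to produce
cyclic shifts (see for instance \cite{Ma2}), and iterating it is in the spirit of
Birkhoff's curve shortening. The inclusion of filtration subgroups used in
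\S\ref{reduction} is of the kind proved by Schneider and Stuhler
\cite[\S I.3]{SS}. Displacement in the building was applied to Howe's conjecture by
Barbasch and Moy \cite{BM}; see \cite[Appendix B]{BW} for twisted groups.

What we believe to be new is the proof of Theorem \ref{min}, in which a single
explicit iteration yields the cyclic shifts, the minimality and the axis.

\section{Preliminaries}

\subsection{}
Let $F$ be a nonarchimedean local field of residual characteristic $p$, with value
group $\BZ$. Let $G$ be the group of $F$-points of a connected reductive $F$-group,
$A$ a maximal split torus, $Z$ its centralizer and $W_0$ the relative Weyl group.
Let $\CB$ be the enlarged building of $G$. The apartment $\CA$ of $A$ is an affine
space under $V=X_*(A)\otimes\mathbb R$. Its \emph{walls} are the zero sets of the
affine roots; they form a locally finite family. A point of $\CA$ is
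\emph{regular} if it lies on no wall. We fix a closed Weyl chamber $V_+$ and write
$\bar v$ for the point of $W_0v$ in $V_+$.

Fix an alcove $\fka\subset\CA$. Its Iwahori subgroup $\CI$ fixes $\bar\fka$
pointwise. The Iwahori--Weyl group $\tW=W_a\rtimes\Omega$ acts transitively on the
alcoves of $\CA$, and the abelian group $\Omega$ is the stabilizer of $\fka$. The
length $\ell(w)$ is the number of walls separating $\fka$ from $w\fka$. We write
$\dot w\in G$ for a representative of $w$.

\subsection{}\label{strata}
Let $\theta$ be an automorphism of $G$ preserving $A$ and $\CI$ and acting with
finite order on $\CA$ and $\tW$. As in \cite{He}, it is understood to respect the
Bruhat--Tits structure, as algebraic automorphisms do: it acts on $\CB$ compatibly
with $G$, and preserves the groups $\CI_n$ below. Choose an inner product on $V$
invariant under $W_0$ and the linear part of $\theta$. Then
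$G\rtimes\langle\theta\rangle$ acts on $\CB$ by isometries. Put
$h\cdot_\theta g=hg\theta(h)^{-1}$, so that
$(h\cdot_\theta g)\theta=h(g\theta)h^{-1}$, and likewise in $\tW$. Let $\tW_{\min}$
be the set of elements that are shortest in their $\theta$-conjugacy classes.

For $w\in\tW$, some power $(w\theta)^N$ with $N\ge1$ acts on $\CA$ as a
translation, say by $N\nu_w$. The linear part of $w\theta$ fixes $\nu_w$, because
$w\theta$ commutes with this translation. Let $\kappa(w)$ be the image of $w$ in
the group of coinvariants $\Omega_\theta$. The map
\[
\Pi:\tW\to\aleph=\Omega_\theta\times V_+,\qquad w\mapsto(\kappa(w),\bar\nu_w),
\]
is constant on $\theta$-conjugacy classes. For $\nu\in\aleph$ define the open sets
\[
X_\nu=\bigcup_{w\in\tW_{\min},\ \Pi(w)=\nu}\CI\dot w\CI,
\qquad G(\nu)=G\cdot_\theta X_\nu .
\]

\subsection{}\label{facts}
We use the following standard facts.

\smallskip
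(a) \emph{Bruhat decomposition} (\cite[5.2.12]{BT2}, \cite{HR}). We have
$G=\bigsqcup_{w\in\tW}\CI\dot w\CI$. Sending $\CI\dot w\CI$ to the image of $w$ in
$\Omega$ defines a $\theta$-equivariant homomorphism $G\to\Omega$. The set
$\CI\dot a\CI\dot b\CI$ equals $\CI\dot a\dot b\CI$ if $\ell(ab)=\ell(a)+\ell(b)$.
Otherwise it is a union of cells $\CI\dot u\CI$ with $\ell(u)<\ell(a)+\ell(b)$.

\smallskip
(b) \emph{Moy--Prasad subgroups} (\cite[\S6.4]{BT1}, \cite{MP}; see also
\cite[\S\S2--3]{BKV}). Let $n\ge1$ be an integer and $x\in\CA$. The open pro-$p$
group $G_{x,n}$ is generated by a subgroup $Z_n$ of $Z(F)$, independent of $x$, and
the affine root subgroups $U_\psi$ with $\psi(x)\ge n$. We have
$\dot wG_{x,n}\dot w^{-1}=G_{wx,n}$. As $n$ is an integer, all $x\in\fka$ give the
same group. This group is $\CI_n$. The $\CI_n$ are normal in $\CI$ and form a basis
of neighborhoods of $1$. For any system of positive roots,
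\[
G_{x,n}=U^-_{x,n}\,Z_n\,U^+_{x,n},
\]
where $U^+_{x,n}$ (resp.\ $U^-_{x,n}$) is generated by the $U_\psi$ with
$\psi(x)\ge n$ whose gradient is a positive (resp.\ negative) root.

\smallskip
(c) \emph{The building} (\cite[\S7.4]{BT1}). Any two alcoves of $\CB$ lie in an
apartment $g\CA$. The metric $d$ of $\CB$ is CAT(0), so geodesics are unique and
local geodesics are geodesics \cite[II.1.4]{BH}. There is a $G$-invariant vector
distance $\bd:\CB\times\CB\to V_+$ with $\bd(x,x+v)=\bar v$ for $x\in\CA$, $v\in V$.

\smallskip
The vector distance satisfies
\[
\tag{d}\|\bd(x,y)-\bd(x',y')\|\le d(x,x')+d(y,y').
\]
To see this, vary one point at a time, and cut the geodesic along which it moves
into pieces lying in closed alcoves. Each piece shares an apartment with the other
point, and there (d) holds because $v\mapsto\bar v$ is $1$-Lipschitz.

\subsection{}\label{hecke}
Let $R$ be a commutative $\BZ[\frac1p]$-algebra and $\omega:G\to R^\times$ a
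character with open kernel. Let $\mu$ be the Haar measure giving volume $1$ to the
pro-$p$ radical of $\CI$. Every $\CI_n$-double coset then has volume in $p^\BZ$.
Let $H_R=C_c^\infty(G,R)$, with convolution as the product. The twisted cocenter
$\bar H_R$ is the quotient of $H_R$ by the span of the elements
\[
[X,Y]=\one_X*\one_Y-\omega(X)^{-1}\,\one_Y*\one_{\theta(X)},
\]
where $X,Y\subset G$ are open and compact and $\omega$ is constant on $X$.

Let $H_R(\nu)$ consist of the functions supported in $G(\nu)$, and $H_R(G,\CK)$ of
those biinvariant under an open compact subgroup $\CK$. Put
$H_R(G,\CI_n;\nu)=H_R(G,\CI_n)\cap H_R(\nu)$. Let $H_R(G,\CI_n)_w$ be the span of the
$\one_{\CI_ng\CI_n}$ with $g\in\CI\dot w\CI$. A bar over any of these modules
denotes its image in $\bar H_R$.

Throughout, $n\ge1$ is an integer with $\omega(\CI_n)=1$. This is implied by the
condition $\omega(\CI_{n-1})=1$ imposed in \cite{He}.

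\section{Minimal length elements}

\subsection{}\label{shift}
For $w,w'\in\tW$, write $w\step w'$ if there are $a\in\tW$ and $x\in\fka$ such that
$w'=a^{-1}w\theta(a)$ and the segment $[x,w\theta x]$ meets $a\fka$. Put
$b=a^{-1}w$. The segment runs from $\fka$ through $a\fka$ to $ab\fka$, and it crosses
no wall twice. Hence
\[
\tag{a} w=ab,\qquad w'=b\theta(a),\qquad \ell(w)=\ell(a)+\ell(b)\ge\ell(w').
\]
Write $w\steps w'$ if a finite sequence of such steps leads from $w$ to $w'$.

Call $w$ \emph{axial} if there are $e\in\CA$ and $\epsilon>0$ with
$w\theta e=e+\nu_w$ and $[e,e+\epsilon\nu_w]\subset\bar\fka$. This section proves the
following form of the reduction theorem of \cite{HN14}.

\begin{theorem}\label{min}
For every $w\in\tW$ there is an axial $w'\in\tW_{\min}$ with $w\steps w'$.
\end{theorem}

\subsection{}\label{iteration}
Fix $w$, and put $\sigma=w\theta$ and $v=\nu_w$. For a regular point $x$, let $L(x)$
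be the number of walls separating $x$ from $\sigma x$. Clearly $L(\sigma x)=L(x)$.
For $u\in\tW$ put $w^u=u^{-1}w\theta(u)$, so that $w^u\theta=u^{-1}\sigma u$.
Applying $u^{-1}$ to $[x,\sigma x]$ and taking $a=u^{-1}u'$, we obtain:

\smallskip
(a) If $x\in u\fka$, then $L(x)=\ell(w^u)$. If in addition
$y\in[x,\sigma x]\cap u'\fka$, then $w^u\step w^{u'}$, and so $L(y)\le L(x)$.
\smallskip

With $N$ as in \S\ref{strata}, the isometry $\rho:x\mapsto\sigma x-v$ satisfies
$\rho^N=1$. We take one of its fixed points as the origin and identify $\CA$ with
$V$. Then $\rho$ is orthogonal, $\rho v=v$ and $\sigma^jx=\rho^jx+jv$ for $j\in\BZ$.
Decompose $V$ by the angle of rotation:
\[
V=\bigoplus_{0\le\phi\le\pi}V_\phi,\qquad V_\phi=\ker(\rho+\rho^{-1}-2\cos\phi).
\]
We write $x=\sum x_\phi$ accordingly. The space $V_0$ is the fixed space of $\rho$
and contains $v$.

The maps $T_1x=\frac13(2x+\sigma x)$ and $T_2x=\frac13(x+2\sigma x)$ send $x$ to
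points of $[x,\sigma x]$. They are affine bijections, since neither $-2$ nor
$-\frac12$ is an eigenvalue of $\rho$. We have $T_2T_1=\sigma S$, where
\[
S=\tfrac19(2\sigma^{-1}+5+2\sigma)=\tfrac19(2\rho^{-1}+5+2\rho)
\]
commutes with $\sigma$. Therefore
\[
\tag{b}(T_2T_1)^kx=\sigma^kS^kx,\qquad S^kx=\sum_\phi\lambda_\phi^kx_\phi,\qquad
\lambda_\phi=\frac{5+4\cos\phi}{9}.
\]
The numbers $\lambda_\phi$ are positive and strictly decreasing in $\phi$, and
$\lambda_0=1$.

\subsection{}
For a wall $M$, let $\phi(M)$ be the least $\phi$ with $V_\phi\not\subset M$. Thus
$\phi(M)>0$ exactly when $M\supset V_0$. Such walls pass through the origin and are
finite in number. Call $x\in V$ \emph{generic} if
\begin{itemize}
\item all terms of the sequence $x,\ T_1x,\ T_2T_1x,\ T_1T_2T_1x,\dots$ are regular;
\item $x_{\phi(M)}\notin M$ for every wall $M$.
\end{itemize}
These conditions exclude only countably many hyperplanes, so every alcove contains
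a generic point.

\begin{lemma}\label{limit}
Let $x$ be generic. Then one alcove $D$ contains $S^kx$ for all large $k$, and

(1) $\bar D$ contains a neighborhood of $x_0$ in $V_0$;

(2) the number of walls separating $D$ from $\sigma D$ is
\[
m=c+\frac1\pi\sum_M\phi(M),
\]
where $c$ is the number of $\langle\sigma\rangle$-orbits of walls not parallel to
$v$ (so $c=0$ if $v=0$). In particular, $m$ does not depend on $x$.
\end{lemma}

\begin{proof}
Take an open ball $B$ around $x_0$ that meets only the walls through $x_0$. As $x$
is generic, these are the walls containing $V_0$. By \S\ref{iteration}(b),
$S^kx\in B$ for large $k$. If $M\supset V_0$, then $M=\ker\alpha$ for a linear form
$\alpha$, and
\[
\alpha(S^kx)=\sum_{\phi\ge\phi(M)}\lambda_\phi^k\,\alpha(x_\phi)
\]
has the sign of $\alpha(x_{\phi(M)})\ne0$ for large $k$. So $D$ exists, and

\smallskip
$(*)$ $D$ and $x_{\phi(M)}$ lie on the same side of $M$, for every wall $M$.
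\smallskip

\noindent
If $y\in B\cap V_0$ and $z\in B\cap D$, then every wall meeting $B$ contains $y$ but
not $z$. Hence $(y,z]\subset D$, which proves (1).

Let $\CM_\phi$ be the set of walls with $\phi(M)=\phi$. It is stable under
$\sigma^{\pm1}$, because $\sigma V_0=V_0$, and $\sigma M=\rho M$ when $M\supset V_0$.
Let $m_\phi$ be the number of walls in $\CM_\phi$ separating $D$ from $\sigma D$. By
$(*)$ and this stability, for every $j\in\BZ$ no wall of $\CM_\phi$ contains
$\sigma^jx_\phi$, and exactly $m_\phi$ of them separate $\sigma^jx_\phi$ from
$\sigma^{j+1}x_\phi$.

Suppose that $\phi=0$, so that $\sigma^jx_0=x_0+jv$. A wall parallel to $v$ separates
no two of these points. Any other wall belongs to $\CM_0$ and separates $x_0+jv$ from
$x_0+(j+1)v$ for exactly one $j$. Applying $\sigma$ to the wall raises this $j$ by
one. Hence $m_0=c$.

Suppose that $\phi>0$, and let $M=\ker\alpha\in\CM_\phi$. Since $\alpha(v)=0$ and
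$\rho$ rotates $V_\phi$ through the angle $\phi$, there are $r>0$ and $\delta$ with
\[
\alpha(\sigma^jx_\phi)=\alpha(\rho^jx_\phi)=r\cos(j\phi+\delta)\qquad(j\in\BZ).
\]
The zeros of $t\mapsto\cos(t\phi+\delta)$ are simple, are not integers, and are
spaced $\pi/\phi\ge1$ apart. As $N\phi\in2\pi\BZ$, exactly $N\phi/\pi$ of them lie in
$(0,N)$. So $M$ separates $\sigma^jx_\phi$ from $\sigma^{j+1}x_\phi$ for exactly
$N\phi/\pi$ values of $j\in\{0,\dots,N-1\}$. Summing over $M$ gives
$Nm_\phi=\sharp\CM_\phi\cdot N\phi/\pi$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{min}}
For generic $x$ and large $k$, \S\ref{iteration}(a), (b) and Lemma \ref{limit}(2) give
\[
L(x)\ge L(\sigma^kS^kx)=L(S^kx)=m.
\]
Every alcove contains a generic point, so $\ell(w^u)\ge m$ for all $u\in\tW$.

Now take $x\in\fka$ generic and $k$ large, and choose $u$ with $u\fka=\sigma^kD$.
This alcove contains $(T_2T_1)^kx$. By \S\ref{iteration}(a), $w\steps w^u$ and
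$\ell(w^u)=m$. Thus $w^u\in\tW_{\min}$. Finally $\sigma x_0=x_0+v$, and
$[x_0,x_0+\epsilon v]\subset\bar D$ for small $\epsilon$ by Lemma \ref{limit}(1).
Applying $u^{-1}\sigma^k$ shows that $w^u$ is axial, with $e=u^{-1}\sigma^kx_0$. \qed

\section{Reduction in $G$ and in $\bar H_R$}\label{reduction}

\subsection{}
We now carry Theorem \ref{min} over to the group and to the cocenter.

\begin{theorem}\label{span}
We have
\[
G=\bigcup_{w\in\tW_{\min}}G\cdot_\theta\CI\dot w\CI,\qquad
\bar H_R(G,\CI_n)=\sum_{w\in\tW_{\min}}\bar H_R(G,\CI_n)_w .
\]
\end{theorem}

The effect of a single step is as follows.

\begin{lemma}\label{onestep}
Let $w\step w'$. Put $E=\{w'\}$ if $\ell(w')=\ell(w)$, and
$E=\{u\in\tW;\ \ell(u)<\ell(w)\}$ otherwise. Then
\[
\CI\dot w\CI\subset\bigcup_{u\in E}G\cdot_\theta\CI\dot u\CI,\qquad
\bar H_R(G,\CI_n)_w\subset\sum_{u\in E}\bar H_R(G,\CI_n)_u .
\]
\end{lemma}

\begin{proof}
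Let $a,b,x$ be as in \S\ref{shift}. By \S\ref{facts}(a) and \S\ref{shift}(a), the set
$Y=\CI\dot b\CI\theta(\dot a)\CI$ lies in $\bigcup_{u\in E}\CI\dot u\CI$. Any
$g\in\CI\dot w\CI$ can be written as $g_1g_2$ with $g_1\in\CI\dot a$ and
$g_2\in\dot b\CI$. Then $g_1^{-1}\cdot_\theta g=g_2\theta(g_1)\in Y$. This gives the
first inclusion.

Put $z=w\theta x\in ab\fka$ and take $y\in[x,z]\cap a\fka$. Choose the positive roots
so that $z-x$ is dominant. An affine root $\psi$ satisfies $\psi(z)\ge\psi(y)$ if its
gradient is positive, and $\psi(x)\ge\psi(y)$ if its gradient is negative. By
\S\ref{facts}(b),
\[
\dot a\CI_n\dot a^{-1}=U^-_{y,n}Z_nU^+_{y,n}\subset G_{x,n}G_{z,n}
=\CI_n\,(\dot a\dot b)\CI_n(\dot a\dot b)^{-1}.
\]
Thus $\dot a\CI_n\dot b\subset\CI_n\dot a\dot b\CI_n$. Put $C_i=\CI_ng_i\CI_n$. Since
$\CI$ normalizes $\CI_n$, it follows that $C_1C_2$ is the single double coset
$C=\CI_ng\CI_n$.

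The $\BZ[\frac1p]$-valued function $\one_{C_1}*\one_{C_2}$ is $\CI_n$-biinvariant and
supported in $C$, so it equals $s\one_C$ for a scalar $s$. Integrating gives
$s=\mu(C_1)\mu(C_2)/\mu(C)\in p^\BZ$. Moreover $\omega$ is constant on $C_1$. Hence in
$\bar H_R$ we have
\[
\one_C=s^{-1}\omega(g_1)^{-1}\,\one_{C_2}*\one_{\theta(C_1)}.
\]
The function on the right is $\CI_n$-biinvariant and supported in $Y$. This gives the
second inclusion.
\end{proof}

\subsection{Proof of Theorem \ref{span}}
We show by induction on $\ell(w)$ that $\CI\dot w\CI$ and $\bar H_R(G,\CI_n)_w$ lie in
the respective right hand sides. Follow a sequence of steps from $w$ to $\tW_{\min}$,
as given by Theorem \ref{min}. As long as the length stays the same, Lemma
\ref{onestep} lets us replace $w$ by the next term. Either we reach $\tW_{\min}$, or
we come to a step that lowers the length. In the second case Lemma \ref{onestep} and
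the induction hypothesis apply. \qed

\section{Newton decomposition of $G$}

\subsection{}
The strata cover $G$ by Theorem \ref{span}. We show that they are disjoint.

\begin{theorem}\label{group}
We have $G=\bigsqcup_{\nu\in\aleph}G(\nu)$.
\end{theorem}

The point is that $\bar\nu_w$ can be read off from the action on the building.

\begin{lemma}\label{drift}
Let $w\in\tW_{\min}$ and $g\in G\cdot_\theta\CI\dot w\CI$. For every $x\in\CB$,
\[
\lim_{k\to\infty}\tfrac1k\,\bd\bigl(x,(g\theta)^kx\bigr)=\bar\nu_w .
\]
\end{lemma}

\begin{proof}
By \S\ref{facts}(d), the existence and the value of the limit do not depend on $x$.
As $\bd$ is $G$-invariant, they depend only on the $\theta$-conjugacy class of $g$.

Choose an axial $w'$ with $w\steps w'$. No step lowers the length, since
$w\in\tW_{\min}$. So $g\in G\cdot_\theta\CI\dot w'\CI$ by Lemma \ref{onestep}, and
$\bar\nu_{w'}=\bar\nu_w$. We may therefore assume that $w$ is axial and, after
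conjugation, that $\gamma=g\theta$ equals $\dot w\theta i$ with $i\in\CI$.

Put $v=\nu_w$, and let $e,\epsilon$ be as in \S\ref{shift}. Since $i$ fixes $\bar\fka$
pointwise,
\[
\gamma(e+tv)=e+(1+t)v\qquad(0\le t\le\epsilon).
\]
If $v=0$, then $\gamma$ fixes $e$ and we are done. Otherwise $\gamma[e,e+v]$ starts at
$e+v$, and its initial part continues $[e,e+v]$ in a straight line. Applying powers of
$\gamma$, we see that the segments $\gamma^j[e,e+v]$, $0\le j<k$, form a local
geodesic from $e$ to $\gamma^ke$. By \S\ref{facts}(c) it is a straight segment in some
apartment. Hence $\bd(e,\gamma^ke)=k\,\bd(e,e+v)=k\bar v$.
\end{proof}

\subsection{Proof of Theorem \ref{group}}
If $g\in G(\nu)$, then the first component of $\nu$ is the image of $g$ under
$G\to\Omega\to\Omega_\theta$, and the second is the limit in Lemma \ref{drift}. So $g$
determines $\nu$. \qed

\section{Newton decomposition and generators of the cocenter}

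\subsection{}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\ge1$ with $\omega(\CI_n)=1$. Then

(1) $\bar H_R(G,\CI_n)=\bigoplus_{\nu\in\aleph}\bar H_R(G,\CI_n;\nu)$.

(2) $\bar H_R(G,\CI_n;\nu)=\sum_{w\in\tW_{\min},\,\Pi(w)=\nu}\bar H_R(G,\CI_n)_w$ for
every $\nu\in\aleph$.
\end{theorem}

We first disregard the level.

\begin{lemma}\label{direct}
We have $H_R=\bigoplus_\nu H_R(\nu)$ and $\bar H_R=\bigoplus_\nu\bar H_R(\nu)$.
\end{lemma}

\begin{proof}
The strata form an open partition of $G$. So each is closed, and a compact set meets
only finitely many. This gives the first equality (compare the remark of Ju-Lee Kim in
\cite[\S3.2]{He}).

For the second, it suffices to write each relation $[X,Y]$ of \S\ref{hecke} as a sum of
relations supported in single strata. The stratum of $gh$ is a locally constant
function of $(g,h)\in X\times Y$. By compactness there are finite partitions
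$X=\bigsqcup X_i$ and $Y=\bigsqcup Y_j$ into open compact sets such that each $X_iY_j$
lies in one stratum. The set $Y_j\theta(X_i)$ lies in the same stratum, because
$h\theta(g)=g^{-1}\cdot_\theta(gh)$. Thus $[X,Y]=\sum_{i,j}[X_i,Y_j]$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $P_\nu$ be the right hand side of (2). By the definitions,
\[
P_\nu\subset\bar H_R(G,\CI_n;\nu)\subset\bar H_R(G,\CI_n)\cap\bar H_R(\nu).
\]
We have $\bar H_R(G,\CI_n)=\sum_\nu P_\nu$ by Theorem \ref{span}, and the sum of the
$\bar H_R(\nu)$ is direct by Lemma \ref{direct}. Hence the sum of the $P_\nu$ is direct
and both inclusions are equalities. \qed

\section{Finiteness and Howe's conjecture}

\subsection{}
We finish by showing that the generators can be taken in a compact set independent
of $n$. For $\nu\in\aleph$, choose $\tau\in\Omega$ lifting the first component of $\nu$,
and put $E_\nu=\{w\in\tW_{\min}\cap W_a\tau;\ \Pi(w)=\nu\}$.

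\begin{proposition}\label{finite}
The set $E_\nu$ is finite, and
\[
G(\nu)=\bigcup_{w\in E_\nu}G\cdot_\theta\CI\dot w\CI,\qquad
\bar H_R(G,\CI_n;\nu)=\sum_{w\in E_\nu}\bar H_R(G,\CI_n)_w .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{min}, each $w\in E_\nu$ has an axial $\theta$-conjugate $w'$ of the same
length. The distance from $\fka$ to $w'\fka$ is at most $\|\nu_w\|$, so $\ell(w)$ is
bounded in terms of $\nu$. The coset $W_a\tau$ has only finitely many elements of each
length. Hence $E_\nu$ is finite.

If $w\in\tW_{\min}$ and $\Pi(w)=\nu$, then $a^{-1}w\theta(a)\in E_\nu$ for some
$a\in\Omega$. Since $a\fka=\fka$, we have a length preserving step
$w\step a^{-1}w\theta(a)$. Now apply Lemma \ref{onestep} and Theorem \ref{main}(2).
\end{proof}

\begin{remark}
In \cite{He} the whole set $X_\nu$ is said to be compact. By Proposition \ref{finite},
this is true whenever $\Omega\to\Omega_\theta$ has finite kernel, for instance if
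$\theta=1$. In general one has to restrict to a coset of $W_a$ as above. For
$G=F^\times$ and $\theta(g)=g^{-1}$, the set $X_{(0,0)}$ consists of all elements of
even valuation.
\end{remark}

\subsection{}
Howe's conjecture follows as in \cite[\S5]{He}.

\begin{corollary}
Let $R$ be a field, $X\subset G$ a compact set and $\CK$ an open compact subgroup. The
restrictions to $H_R(G,\CK)$ of the linear forms on $\bar H_R$ supported in
$G\cdot_\theta X$ form a finite dimensional space.
\end{corollary}

\begin{proof}
Choose $n$ with $\CI_n\subset\CK\cap\ker\omega$. Such a form vanishes on $\bar H_R(\nu)$
unless $G(\nu)$ is one of the finitely many strata meeting $X$. By Theorem \ref{main}
and Proposition \ref{finite}, its restriction to $H_R(G,\CI_n)\supset H_R(G,\CK)$ is
determined by its values on a fixed finite set of functions $\one_{\CI_ng\CI_n}$.
\end{proof}

\end{document}
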